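# Operator ideals in $L_p(\mathcal R)$: the commutative core decides

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $0<p<2$ and let $\mathcal R$ be the hyperfinite II$_1$ factor. We prove that a separable symmetric quasi-Banach operator ideal other than the Schatten class $S_p$ embeds into $L_p(\mathcal R)$ if and only if its commutative core does. The same holds for every McDuff factor. We also show that the resulting class of ideals depends on the factor: it detects Connes embeddability.

## 1. Introduction

Throughout, $0<p<2$, scalars are complex, and $\hookrightarrow$ denotes a linear isomorphic embedding. A *finite algebra* is a von Neumann algebra with a faithful normal tracial state.

A *symmetric space* is a solid, rearrangement invariant quasi-Banach sequence space $E$ in which $c_{00}$ is dense. We normalize it by $\|e_1\|_E=1$ and write $a^*$ for the decreasing rearrangement of $|a|$. The ideal $S_E$ consists of the compact operators on $\ell_2$ whose singular values lie in $E$. Its diagonal $E$ is its *commutative core*.

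### Previous results

Junge, Sukochev and Zanin [JSZ] asked which ideals embed into $L_p(\mathcal R)$. The ideal $S_p$ does not embed into $L_p$ of any finite algebra ([HRS] for $p\ge1$, [SX] for $p<1$). For $1\le p<2$ and Banach spaces $E\ne\ell_p$, the following is known.

1. If $E\hookrightarrow L_p(0,1)$, then $S_E\hookrightarrow L_p(\mathcal R)$. This is the main theorem of [JSZ].
2. If $E\hookrightarrow L_p(M)$ for a finite algebra $M$, then $S_E$ embeds into $L_p$ of *some other* finite algebra, constructed as an ultraproduct [JSZ, Theorem 6]. This was extended to function spaces in [HJSZ].
3. Gao and Huang [GH] constructed $E$ with $E\hookrightarrow L_p(\mathcal R)$ and $E\not\hookrightarrow L_p(0,1)$. By item 2, this answers Question 8 of [JSZ] negatively. They point out that their argument does not embed $S_E$ into $L_p(\mathcal R)$.

### New results

**Theorem A.** *Let $0<p<2$, let $M$ be a finite algebra and let $E$ be a symmetric space. If $E\neq\ell_p$ and $E\hookrightarrow L_p(M)$, then $S_E\hookrightarrow L_p(\mathcal R\bar\otimes M)$.*

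*If $M\cong\mathcal R\bar\otimes M$, in particular if $M=\mathcal R$, the following are equivalent.*

* *(i) $S_E\hookrightarrow L_p(M)$.*
* *(ii) $E\hookrightarrow L_p(M)$ and $E\ne\ell_p$.*
* *(iii) There are i.i.d. symmetric $L_p(M)$-valued random variables $X_i$ such that $\|a\|_E^p\sim\mathbb E\|\sum_i a_iX_i\|_p^p$ for $a\in c_{00}$.*

This replaces the sufficient condition in item 1 by a necessary and sufficient one, and it contains [JSZ, Theorem 6]. It also covers $p<1$ and quasi-Banach ideals. The improvement is strict for each $1\le p<2$, since it puts the Gao–Huang ideal inside $L_p(\mathcal R)$.

The next theorem shows that, for $M=\mathcal R$, condition (ii) cannot be relaxed to embeddability into $L_p$ of an unspecified finite algebra. A space is *crudely finitely representable* in $S_p$ if its finite-dimensional subspaces embed into $S_p$ with uniformly bounded distortion.

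**Theorem B.** *Let $0<p<2$. Let $M$ be a II$_1$ factor with separable predual, and let $M^\infty$ be its countably infinite tracial tensor power. Then $M$ embeds into $\mathcal R^\omega$ if and only if every symmetric space $E$ with $S_E\hookrightarrow L_p(M^\infty)$ is crudely finitely representable in $S_p$.*

Factors that do not embed into $\mathcal R^\omega$ exist [JNVWY]. Hence **some ideal embeds into $L_p$ of a II$_1$ factor although its core does not embed into $L_p(\mathcal R)$, or even into $L_p(\mathcal R^\omega)$.** For $p\ge1$ our example is a Banach ideal. This strengthens the main theorem of [GH], which excludes $L_p(0,1)$.

The proof of item 1 rests on representing $E$ as an average of Orlicz norms, which is not available here. We use instead a Poisson comparison inequality (§2) and a decomposition into scales (§3). Theorem A is proved in §4 and Theorem B in §§5–6.

## 2. A Poisson comparison inequality

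Let $\tau$ be a faithful normal finite trace on $M$. Put $\theta=p/2$. Let $d\mu=c_ps^{-1-\theta}ds$ on $(0,\infty)$, normalized by $\int\log(1+s)\,d\mu=1$. Thus $\int f(us)\,d\mu(s)=u^\theta\int f\,d\mu$.

For $x\in M$ put $G(x)=\tau\log(1+x^*x)=G(x^*)$. Then
$$\|x\|_p^p=\int G(\sqrt s\,x)\,d\mu(s).\tag{1}$$

On positive invertible elements, $\tau\log$ is increasing and concave, and $\tau\log(BxB)=\tau\log x+\tau\log B^2$ (multiplicativity of the Fuglede–Kadison determinant). Two standard consequences are
$$\tau\log(1+u+v)\le\tau\log(1+u)+\tau\log(1+v)\qquad(u,v\ge0),\tag{2}$$
$$G(AxB)\le G(x)+\tau\log A^2+\tau\log B^2\qquad(A,B\ge1).\tag{3}$$

Given $S\in M$, put $A=(1+SS^*)^{1/2}$, $B=(1+S^*S)^{1/2}$ and $\tilde y=A^{-1}yB^{-1}$. Differentiating, and using $1-SB^{-2}S^*=A^{-2}$, gives
$$\partial_z\partial_{\bar z}\,G(S+zy)\big|_{z=0}=\|\tilde y\|_2^2.\tag{4}$$
In particular, $G$ is subharmonic on complex lines. Under expectations, $z,z_k,z_{ki}$ denote independent uniform variables on the unit circle.

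**Lemma 1.** *For $S,y\in M$ we have $G(\tilde y)\le\mathbb E\,G(S+zy)-G(S)$.*

*Proof.* Put $b=B^{-1}S^*yB^{-1}$. Then $|b|^2+|\tilde y|^2=B^{-1}y^*yB^{-1}$, so for $|z|=1$,
$$1+|S+zy|^2=B\big(|1+zb|^2+|\tilde y|^2\big)B.$$
Hence $G(S+zy)-G(S)=\tau\log(|1+zb|^2+|\tilde y|^2)$ on the circle. With $D=(\varepsilon+|\tilde y|^2)^{1/2}$, the function
$$z\mapsto\tau\log(|1+zb|^2+D^2)=\tau\log D^2+G\big((1+zb)D^{-1}\big)$$
is subharmonic on $\mathbb C$. Compare its mean on the circle with its value at $0$, and let $\varepsilon\downarrow0$. ∎

For $S,y\in L_p(M)$ put $\Delta(S,y)=\mathbb E\|S+zy\|_p^p-\|S\|_p^p$. By Lemma 1, (1) and density, $\Delta\ge0$.

**Lemma 2.** *Let $\xi_1,\dots,\xi_m$ be orthogonal random variables with $\mathbb E|\xi_k|^2\le\nu_k$, where the $\nu_k$ are nonnegative integers. For all $S,y_k\in L_p(M)$,*
$$\mathbb E\Big\|\sum_k\xi_ky_k\Big\|_p^p\le2\|S\|_p^p+\sum_k\nu_k\Delta(S,y_k).$$

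*Proof.* By density assume $S,y_k\in M$. By (3), concavity and (2),
$$\mathbb E\,G\Big(\sum\xi_ky_k\Big)\le2G(S)+\tau\log\Big(1+\sum\nu_k|\tilde y_k|^2\Big)\le2G(S)+\sum\nu_kG(\tilde y_k).$$
Apply Lemma 1. Then replace $S,y_k$ by $\sqrt sS,\sqrt sy_k$ and integrate using (1). ∎

Taking $S=0$ and random signs recovers the type $p$ inequality: for independent symmetric $L_p(M)$-valued variables $v_k$,
$$\mathbb E\Big\|\sum v_k\Big\|_p^p\le\sum\mathbb E\|v_k\|_p^p.\tag{5}$$

The next inequality is of Kwapień–Schütt type [KS]; see [LWZ] for a metric inequality of this type in noncommutative $L_1$. The differentiation in its proof is the "correlation gap" argument for submodular functions [CCPV].

**Proposition 3.** *Let $\nu=(\nu_1,\dots,\nu_m)$ be any random vector of nonnegative integers with $\mathbb E\nu_k\le\lambda_k$. Suppose that, conditionally on $\nu$, the $\xi_k$ are orthogonal with second moments at most $\nu_k$. Let $N_k$ be independent Poisson variables with means $\lambda_k$. Then for $y_k\in L_p(M)$,*
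$$\mathbb E\Big\|\sum_k\xi_ky_k\Big\|_p^p\le3\,\mathbb E\Big\|\sum_k\sum_{i\le N_k}z_{ki}y_k\Big\|_p^p.$$

*Proof.* Let $S_t$ be the sum on the right with means $t\lambda_k$, and put $u(t)=\mathbb E\|S_t\|_p^p$. Differentiate the Poisson weights, which is justified by (5). This gives
$$u'(t)=\sum_k\lambda_k\,\mathbb E\Delta(S_t,y_k)\ge0.$$
Take $S_t$ independent of $(\nu,\xi)$, and apply Lemma 2 conditionally on $\nu$ and $S_t$. The left side is then at most $2u(t)+u'(t)$ for every $t$. Integrating over $[0,1]$ bounds it by $3u(1)$. ∎

## 3. Symmetric subspaces are spanned by independent copies

Fix a symmetric space $E$ and an embedding $J:E\to L_p(M)$. Implicit constants in this section depend on $p$, $E$ and $J$.

Inequality (5) holds in $E$ up to a constant. In particular, $\|\sum v_k\|_E^p\lesssim\sum\|v_k\|_E^p$ for disjointly supported vectors, and $\|a\|_E\lesssim\|a\|_p$.

We also use the following fact, valid in any quasi-normed sequence lattice. If a random set $A$ contains each index independently with probability at least $1/6$, then
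$$\|c\|^p\lesssim\mathbb E\|c1_A\|^p.\tag{6}$$
To see this, colour the indices independently and uniformly with six colours, and use the quasi-triangle inequality.

**Lemma 4.** *Let $(\xi_{il})$ and $\nu=(\nu_{il})$ be finite arrays of random variables, with $\nu_{il}$ nonnegative integers. Assume that:*

* *$\sum_l\mathbb E\nu_{il}\le4$ for every $i$;*
* *conditionally on $\nu$, for each $l$ the variables $(\xi_{il})_i$ are orthogonal, with second moments at most $\nu_{il}$.*

*Then*
$$\mathbb E\Big\|\sum_{i,l}a_i\xi_{il}e_l\Big\|_E^p\lesssim\|a\|_E^p.$$

*Proof.* We may assume $a=a^*$. Pad the arrays with zeros so that $1\le l\le L$. Apply an independent uniform permutation of these $L$ coordinates, and multiply the coordinates by independent signs. The left side does not change. The whole array is now conditionally orthogonal, and $\mathbb E\nu_{il}\le4/L$.

Proposition 3 with $y_{il}=a_iJe_l$ bounds the left side by a constant times
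$$\mathbb E\Big\|\sum_i\sum_{r\le N_i}z_{ir}a_ie_{l(i,r)}\Big\|_E^p.$$
Here the $N_i$ are independent Poisson variables of mean $4$, and the $l(i,r)$ are independent and uniform in $\{1,\dots,L\}$.

As $L\to\infty$, the positions $l(i,r)$ are distinct with probability tending to one. By dominated convergence, the last expression tends to $\mathbb E\|b\|_E^p$, where $b$ is obtained from $a$ by repeating $a_i$ exactly $N_i$ times.

Let $R$ be the least positive integer with $N_1+\dots+N_n\le Rn$ for all $n$. For integers $t\ge8$, the exponential Markov inequality gives $\mathbb P(R>t)\le\sum_{n\ge1}e^{n(7-t)}$. Hence $\mathbb ER<\infty$. Since $b_m\le a_{\lceil m/R\rceil}$, the vector $b$ is dominated by a sum of $R$ disjoint copies of $a$. Thus $\|b\|_E^p\lesssim R\|a\|_E^p$. ∎

Put
$$\phi(n)=\|e_1+\dots+e_n\|_E,\qquad\delta(n)=\sup\{\|a^*1_{(n,\infty)}\|_2:\ a\in c_{00},\ \|a\|_E\le1\}.$$

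**Lemma 5.** *If $E\ne\ell_p$, then $\phi(n)^p/n\to0$. If $E\ne\ell_2$, then $\delta(n)\to0$.*

*Proof.* Choose $i_0$ uniformly in $\{1,\dots,n\}$, and take $\xi_{il}=\nu_{il}=1_{\{i=i_0\}}$ for $l\le n$. Lemma 4 gives
$$\frac{\phi(n)^p}{n}\sum_{i\le n}|a_i|^p\lesssim\|a\|_E^p.$$
If $\limsup\phi(n)^p/n>0$, it follows that $E=\ell_p$.

Next let $A_l$ be disjoint finite sets. Take $\nu_{il}=1_{A_l}(i)$ and $\xi_{il}=\varepsilon_i1_{A_l}(i)$, with independent signs $\varepsilon_i$. By the Paley–Zygmund inequality, the independent events
$$\Big|\sum_{i\in A_l}\varepsilon_ia_i\Big|\ge\tfrac12\|a1_{A_l}\|_2$$
have probability at least $3/16$. Lemma 4 and (6) give
$$\big\|(\|a1_{A_l}\|_2)_l\big\|_E\lesssim\|a\|_E.\tag{7}$$
In particular, $\|a\|_2\lesssim\|a\|_E$.

Suppose $\delta(n)>\delta_0>0$ for all $n$. Then there are $b\in c_{00}$ with $\|b\|_E\le1$, $\|b\|_2>\delta_0$ and $\|b\|_\infty$ arbitrarily small. Let $c\in c_{00}$ have $\|c\|_2\le\delta_0/2$. When $\|b\|_\infty$ is small enough, we can greedily choose disjoint sets $A_l$ with $\|b1_{A_l}\|_2\ge|c_l|$. By (7), $\|c\|_E\lesssim1$. Hence $E=\ell_2$. ∎

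For $\lambda>0$, let $N_i$ be independent Poisson variables of mean $\lambda$. Let $\zeta_i$ be a sum of $N_i$ signs, all signs being independent. We call $\xi(a)=\sum a_i\zeta_i$ a *Poisson form of intensity $\lambda$*. For real $a\in c_{00}$,
$$\mathbb Ee^{it\xi(a)}=\exp\Big(\lambda\sum_k(\cos ta_k-1)\Big),\tag{8}$$
$$\mathbb E|\xi(a)|^p\le\lambda\|a\|_p^p,\qquad\mathbb E|\xi(a)|^2=\lambda\|a\|_2^2,\tag{9}$$
$$\mathbb P(|\xi(a)|\ge a_k^*)\ge\tfrac12(1-e^{-k\lambda})\ge k\lambda/4\qquad(k\lambda\le1).\tag{10}$$
For (10), note that with probability $1-e^{-k\lambda}$ one of the $k$ largest coefficients occurs in the sum. Then condition on all signs except one attached to that coefficient.

**Proposition 6.** *Suppose $E\ne\ell_p,\ell_2$. There are countably many independent Poisson forms $\xi_\alpha$ and disjoint finite sets $B_\alpha\subset\mathbb N$ such that, for $a\in c_{00}$, the series*
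$$T(a)=\sum_\alpha\xi_\alpha(a)1_{B_\alpha}$$
*converges in $L_p(\Omega;E)$ and $\mathbb E\|T(a)\|_E^p\sim\|a\|_E^p$.*

*Proof.* By Lemma 5, choose powers of two $1=r_0<r_1<\cdots$ such that for $j\ge1$,
$$r_j\ge2^{j+6}r_{j-1},\qquad r_{j-1}\frac{\phi(r_j)^p}{r_j}\le2^{-j},\qquad r_{j-1}\delta(r_j)^p\le2^{-j}.\tag{11}$$
At level $j\ge1$, take $r_{j+2}/r_j$ blocks $B_\alpha$ of size $r_j$. Give each a Poisson form of intensity $1/r_{j+2}$. Let $T_j$ be the part of $T$ at level $j$. By (5), (9) and $\phi(n)^p\lesssim n$,
$$\mathbb E\|T_j(a)\|_E^p\lesssim\min\Big\{\frac{\phi(r_j)^p}{r_j}\|a\|_p^p,\ \ r_{j+2}\|a\|_2^p\Big\}.\tag{12}$$
This proves convergence. By taking real and imaginary parts and using symmetry, we may assume $a=a^*$ and $\|a\|_E=1$.

*Upper bound.* At level $j$, split $a$ along the intervals $[1,r_{j-1}]$, $V_j=(r_{j-1},r_{j+3}]$ and $(r_{j+3},\infty)$. By (11) and (12),
$$\mathbb E\|T_j(a1_{[1,r_{j-1}]})\|_E^p+\mathbb E\|T_j(a1_{(r_{j+3},\infty)})\|_E^p\lesssim2^{-j}.$$
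By (5), these pieces have bounded total contribution.

For $\sum_jT_j(a1_{V_j})$ we apply Lemma 4. If $l\in B_\alpha$ and $\alpha$ has level $j$, put
$$\xi_{il}=\zeta_{\alpha i}1_{V_j}(i),\qquad\nu_{il}=N_{\alpha i}1_{V_j}(i).$$
Level $j$ has $r_{j+2}$ coordinates, so $\sum_l\mathbb E\nu_{il}=\#\{j:i\in V_j\}\le4$. Lemma 4 now gives the upper bound.

*Lower bound.* Let $k\ge r_2$ be a power of two, and choose $j$ with $r_{j+1}\le k<r_{j+2}$. By (10), the number of blocks at level $j$ with $|\xi_\alpha(a)|\ge a_k$ is binomial with mean at least $k/(4r_j)$. By Chebyshev's inequality it is at least $k/(8r_j)$, except with probability at most $16r_j/k$.

Summed over all such $k$, the exceptional probabilities are at most $\sum_{j\ge1}32r_j/r_{j+1}\le1/4$. So, with probability at least $3/4$, the vector $T(a)$ has at least $k/8$ coordinates of modulus at least $a_k$, simultaneously for all these $k$.

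Put $K=16r_2$. For each $i\ge1$ there is a power of two $k$ with $\max(8i,r_2)\le k\le Ki$. On the event just described, therefore, $T(a)_i^*\ge a_{Ki}$ for all $i$. Also, (10) for a single block at level 1 gives $\mathbb E\|T(a)\|_E^p\gtrsim a_1^p$. Since $a$ is decreasing,
$$\|a\|_E^p\lesssim K\big(a_1^p+\|(a_{Ki})_i\|_E^p\big)\lesssim\mathbb E\|T(a)\|_E^p.\qquad∎$$

## 4. Proof of Theorem A

Let $\mathbb M=\bigcup_nM_n$ be the finitely supported matrices. They are dense in $S_E$. The next lemma is a case of the noncommutative Kruglov operator of [J, JSZ]. We give a short construction using Voiculescu's characters of the infinite unitary group [V].

**Lemma 7.** *For each $\lambda>0$ there is a linear map $\mathscr K:\mathbb M\to L_p(\mathcal R)$ with the following property. If $A$ is Hermitian with eigenvalue sequence $a$, then $\mathscr K(A)$ is self-adjoint and has the distribution (8).*

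*Proof.* On $\bigcup_nU(n)$ consider $\chi(u)=\exp(\lambda\operatorname{Re}\operatorname{Tr}(u-1))$. On $U(n)$ it equals
$$e^{-\lambda n}\exp\big(\tfrac\lambda2(\operatorname{Tr}u+\overline{\operatorname{Tr}u})\big),$$
so it is continuous, central and positive definite there. Its GNS representation $\pi$ generates a finite algebra with separable predual and with trace $\tau(\pi(u))=\chi(u)$.

By the Peter–Weyl theorem, each $\pi(U(n))''$ is a direct sum of matrix algebras. The generated algebra is therefore hyperfinite, and it embeds into $\mathcal R$ preserving the trace.

For Hermitian $A$, define $\mathscr K(A)$ by $\pi(e^{itA})=e^{it\mathscr K(A)}$. On each matrix summand this is given by the differential of a representation of $U(n)$, so it is real-linear in $A$. Its characteristic function is $\chi(e^{itA})$, which is (8). In particular $\mathscr K(A)\in L_2\subset L_p$. Extend complex-linearly. ∎

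Now let $J:E\to L_p(M)$ be an embedding with $E\ne\ell_p$. If $E=\ell_2$, then $S_E$ is a Hilbert space, and Rademacher variables give both the required embedding and (iii).

Otherwise apply Proposition 6. For each $\alpha$, take the map $\mathscr K_\alpha$ of Lemma 7 with the intensity of $\xi_\alpha$. Place it in the $\alpha$-th factor of $\bar\bigotimes_\alpha\mathcal R\cong\mathcal R$, and define
$$U(A)=\sum_\alpha\mathscr K_\alpha(A)\otimes J(1_{B_\alpha}),\qquad A\in\mathbb M.$$

Fix a Hermitian $A$ with eigenvalue sequence $a$. The operators $\mathscr K_\alpha(A)$ commute and have the same joint distribution as the $\xi_\alpha(a)$. So the series converges in $L_p(\mathcal R\bar\otimes M)$, and
$$\|U(A)\|_p^p=\mathbb E\|JT(a)\|_p^p\sim\|A\|_{S_E}^p.$$
For $A=A_1+iA_2$ with $A_1,A_2$ Hermitian, it follows that
$$\|U(A)\|_p+\|U(A^*)\|_p\sim\|U(A_1)\|_p+\|U(A_2)\|_p\sim\|A\|_{S_E}.$$
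Thus the complex-linear map $A\mapsto U(A)\oplus U(A^*)^*$ extends to an embedding of $S_E$ into $L_p(M_2\otimes\mathcal R\bar\otimes M)\cong L_p(\mathcal R\bar\otimes M)$. This proves the first assertion, and with it (ii)⇒(i).

The variables $X_i=JT(e_i)$ give (ii)⇒(iii). For (i)⇒(ii), restrict to the diagonal and use $S_p\not\hookrightarrow L_p(M)$ [HRS, SX].

Finally, assume (iii). Then $E\hookrightarrow L_p((0,1);L_p(M))\subset L_p(\mathcal R\bar\otimes M)$. Moreover,
$$\mathbb E\|X_1+\dots+X_n\|_p^p=o(n).\tag{13}$$
Indeed, the left side is $O(n^{p/2})$ for symmetric variables taking finitely many values, and the general case follows by approximation and (5). Hence $E\ne\ell_p$, and (ii) holds. ∎

## 5. A variational formula for random matrix sums

For Theorem B we replace the $p$-th moment of a random matrix sum by an equivalent minimization problem whose minimizers are stable. The functional is a variant of Gurvits's capacity [G].

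For Hermitian $d\times d$ matrices $x=(x_1,\dots,x_m)$, put
$$Q_x(W)=\sum_k\operatorname{Tr}(Wx_kWx_k).$$
Call such functions *covariances*. For fixed $d$ they form a convex cone, and each is increasing on positive matrices. For invertible $W$ with $0<W\le1$, define
$$\psi(W)=-\operatorname{Tr}\log W-\tfrac14\operatorname{Tr}(1-W).$$
Then
$$\tfrac34\operatorname{Tr}(1-W)\le-\tfrac34\operatorname{Tr}\log W\le\psi(W)\le-\operatorname{Tr}\log W.\tag{14}$$
Put
$$\Gamma(Q)=\min_{0<W\le1}\big(\psi(W)+Q(W)\big),\qquad\Phi(Q)=\int\Gamma(sQ)\,d\mu(s).$$
The minimum exists because $\psi$ has compact sublevel sets. Note that $\Phi(uQ)=u^\theta\Phi(Q)$.

The following is a form of the noncommutative Khintchine inequality; compare [PR].

**Lemma 8.** *If the $g_k$ are independent standard complex Gaussian variables, then*
$$\tfrac38\,\mathbb E\Big\|\sum z_kx_k\Big\|_p^p\le\Phi(Q_x)\le3\,\mathbb E\Big\|\sum g_kx_k\Big\|_p^p.$$

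*Proof.* Let $Y=\sum z_kx_k$. By (3), $G(Y)\le\|W^{1/2}YW^{1/2}\|_2^2-2\operatorname{Tr}\log W$. Taking expectations and using (14) gives $\mathbb EG(Y)\le\frac83\Gamma(Q_x)$.

Let $S=\sum g_kx_k$ and $W=(1+S^*S+SS^*)^{-1}$. By (2), $\psi(W)\le2G(S)$. Also $Q_x(W)\le\sum\|\tilde x_k\|_2^2$, in the notation of §2. By (4) and the heat equation,
$$\mathbb E\sum_k\|\tilde x_k\|_2^2=\frac d{ds}\Big|_{s=1}\mathbb EG(\sqrt sS)=\mathbb E\operatorname{Tr}\frac{S^*S}{1+S^*S}\le\mathbb EG(S).$$
Thus $\Gamma(Q_x)\le3\,\mathbb EG(S)$. Rescale and integrate both estimates using (1). ∎

**Lemma 9.** *The minimizer $W_Q$ is unique, and for $0<W\le1$,*
$$\|W-W_Q\|_2^2\le16\big(\psi(W)+Q(W)-\Gamma(Q)\big).$$

*Proof.* Let $W_Q$ be any minimizer. Put $m=(W+W_Q)/2$, $D=(W-W_Q)/2$ and $K=m^{-1/2}Dm^{-1/2}$. The matrix geometric mean $V=W\#W_Q$ satisfies
$$V=m^{1/2}(1-K^2)^{1/2}m^{1/2}\le m-\tfrac12Dm^{-1}D\le m-\tfrac12D^2.$$
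Also, $\operatorname{Tr}\log V$ is the average of $\operatorname{Tr}\log W$ and $\operatorname{Tr}\log W_Q$.

Now $Q(W)$ is a positive linear functional of $W\otimes\overline W$, and
$$V\otimes\overline V=(W\otimes\overline W)\#(W_Q\otimes\overline{W_Q}).$$
The arithmetic–geometric mean inequality gives $Q(V)\le\frac12(Q(W)+Q(W_Q))$. Therefore
$$\Gamma(Q)\le\psi(V)+Q(V)\le\tfrac12\big(\psi(W)+Q(W)+\Gamma(Q)\big)-\tfrac1{32}\|W-W_Q\|_2^2.\qquad∎$$

Uniqueness implies that $W_{sQ}$ is continuous in $s$. It also implies that $\Phi$ is additive under block diagonal direct sums, because the minimizer then commutes with $1\oplus(-1)$. Define
$$h(Q)=(1-W_{sQ})_{s>0}.$$
By (14), this is a positive element of the Hilbert space $L_2(\mu;S_2)$.

**Lemma 10.** *There are constants $c,C>0$, depending only on $p$, such that for covariances $Q,Q'$ of the same size:*

* *(a) $c\,\Phi(Q)\le\|h(Q)\|^2\le C\,\Phi(Q)$;*
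* *(b) $\|h(Q)-h(Q')\|^2\le C\big[2\Phi(\tfrac{Q+Q'}2)-\Phi(Q)-\Phi(Q')\big]$;*
* *(c) $\langle h(Q),h(Q')\rangle+\|h(Q+Q')-h(Q)-h(Q')\|^2\le C\big[\Phi(Q)+\Phi(Q')-\Phi(Q+Q')\big]$.*

*Proof.* (a) The upper bound follows from (14). For the lower bound, let $P(s)$ be the spectral projection of $W_{sQ}$ for $(0,\frac12)$. It vanishes for small $s$, since $\Gamma(sQ)\le sQ(1)$. Moreover,
$$\operatorname{Tr}P(s)\le4\|1-W_{sQ}\|_2^2,\qquad sQ(1-P(s))\le4\Gamma(sQ).$$
Fix $s$. Put $q_{-1}=1$ and $q_j=\bigvee_{k\ge j}P(2^{-k}s)$ for $j\ge0$. Let $W=\sum_{j\ge0}2^{-j}(q_{j-1}-q_j)$. Then
$$\psi(W)\le\sum_{j\ge0}\operatorname{Tr}q_j\le\sum_{k\ge0}(k+1)\operatorname{Tr}P(2^{-k}s).$$
Expanding $Q(W)$ in blocks and using $2^{-j-k}\le2^{-\max(j,k)}$, we get
$$sQ(W)\le\sum_{j\ge0}2^{-j}s\,Q(1-q_j)\le4\sum_{j\ge0}\Gamma(2^{-j}sQ).$$
Test $\Gamma(sQ/L)$ with this $W$ and integrate in $s$. This gives
$$L^{-\theta}\Phi(Q)\le C_p\|h(Q)\|^2+C_pL^{-1}\Phi(Q).$$
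Since $\theta<1$, choosing $L$ large proves (a).

(b) Apply Lemma 9 to $sQ$ and to $sQ'$, both times with $W=W_{s(Q+Q')/2}$. Add the two inequalities and integrate.

(c) Write $W_1=W_Q$, $W_2=W_{Q'}$ and $H_i=1-W_i$. Put $Y=H_1^{1/2}H_2^{1/2}$ and $\kappa=\operatorname{Tr}H_1H_2=\|Y\|_2^2$. Consider
$$W=(W_1^{-1}+W_2^{-1}-1)^{-1}=W_2(1-H_1H_2)^{-1}W_1.$$
Then $W\le W_1$ and $W\le W_2$. Put $Z=H_1+H_2-(1-W)$. We claim that
$$\|Z\|_2^2\le4\kappa,\qquad\operatorname{Tr}Z\le2\kappa.\tag{15}$$

Indeed, $Z=H_2H_1+R$, where
$$R=\sum_{n\ge1}W_2(H_1H_2)^nW_1=\big[W_2H_1^{1/2}(1-YY^*)^{-1/2}\big]\,Y\,\big[(1-Y^*Y)^{-1/2}H_2^{1/2}W_1\big].$$
We have
$$1-YY^*=W_1+H_1^{1/2}W_2H_1^{1/2},\qquad1-Y^*Y=W_2+H_2^{1/2}W_1H_2^{1/2}.\tag{16}$$
So both brackets are contractions, which gives the first part of (15). Using $W_1W_2=W_1+W_2-(1-H_1H_2)$, we find
$$\operatorname{Tr}R=\sum_{n\ge1}\operatorname{Tr}W_1(YY^*)^n+\sum_{n\ge1}\operatorname{Tr}W_2(Y^*Y)^n-\kappa.$$
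By (16), $W_1\le1-YY^*$ and $W_2\le1-Y^*Y$. Hence each sum is at most $\kappa$, by telescoping. This proves (15).

It follows that
$$\psi(W)-\psi(W_1)-\psi(W_2)=\operatorname{Tr}\log(1-YY^*)+\tfrac14\operatorname{Tr}Z\le-\kappa/2.$$
By monotonicity of $Q$ and $Q'$, and Lemma 9,
$$\tfrac\kappa2+\tfrac1{16}\|W-W_{Q+Q'}\|_2^2\le\Gamma(Q)+\Gamma(Q')-\Gamma(Q+Q').$$
Combine this with $\|Z\|_2^2\le4\kappa$, replace $Q,Q'$ by $sQ,sQ'$, and integrate. ∎

## 6. Proof of Theorem B

If $M$ embeds into $\mathcal R^\omega$, so does $M^\infty$. Bounded tuples in $\mathcal R^\omega$ are approximated in $*$-distribution by matrices. Hence $L_p(\mathcal R^\omega)$ is finitely representable in $S_p$. This proves one direction.

Conversely, assume that every symmetric $E$ with $S_E\hookrightarrow L_p(M^\infty)$ is crudely finitely representable in $S_p$.

Fix a finite set $I$ of nonzero projections in $M$, with $1\in I$. For $w=(f_1,\dots,f_n)\in I^n$ put $f_w=f_1\otimes\dots\otimes f_n$, and define
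$$F_n(t)=\tau^{\otimes n}\Big[\Big(\sum_wt_wf_w\Big)^\theta\Big],\qquad t\in\mathbb R_+^{I^n}.$$
These functions are increasing and concave. With $F=F_1$, they satisfy
$$F_n(t^1\otimes\dots\otimes t^n)=F(t^1)\cdots F(t^n).$$

Let $Y_n$ be $\mathbb C^{I^n}$ with $\|a\|^p=F_n(|a|^2)$. It embeds isometrically into $L_p(M^{\otimes n}\bar\otimes\mathcal R)$, by sending $a$ to a multiple of the column with entries $a_wf_w$. Since $\mathcal R\bar\otimes M^\infty$ embeds into $M^\infty$, the space $Y=(\bigoplus_nY_n)_{\ell_p}$ embeds isometrically into $L_p(M^\infty)$.

### Step 1. The spaces $Y_n$ embed uniformly into $S_p$

We use the symmetrization of Gao and Huang [GH], which goes back to Maurey and Schechtman. We include the argument to cover $p<1$.

Let $(y_j)$ be the normalized coordinate basis of $Y$. Fix $p<q<2$, and put $n_j=L^{j^2}$ for a large integer $L$. Take independent Poisson forms $\xi_j$ of intensities $1/n_j$, and set
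$$V(a)=\sum_jn_j^{1/q}\xi_j(a)y_j.$$
By (5) and (9), this converges in $L_p(\Omega;Y)$ for $a\in c_{00}$. The $V(e_i)$ are i.i.d. and symmetric. So they are equivalent to the unit basis of a symmetric space $E$, which is a Banach space if $p\ge1$. By (13), $E\ne\ell_p$. Theorem A gives $S_E\hookrightarrow L_p(M^\infty)$.

It suffices to show $Y\hookrightarrow E$. Take disjoint sets $A_k$ of size $n_k$. Put $u_k=n_k^{-1/q}1_{A_k}$ and $\eta_{jk}=n_j^{1/q}\xi_j(u_k)$. The $\eta_{jk}$ are independent and symmetric, and
$$V\Big(\sum_kb_ku_k\Big)=\sum_{j,k}b_k\eta_{jk}y_j.$$
By (9) and (10), $\mathbb E|\eta_{kk}|^2=1$ and $\mathbb P(|\eta_{kk}|\ge1)\ge1/4$. Concavity of the $F_n$ and (6) give
$$\mathbb E\Big\|\sum b_k\eta_{kk}y_k\Big\|^p\sim\Big\|\sum b_ky_k\Big\|^p,$$
with constants independent of $L$.

For $\rho=n_k/n_j$, (9) gives $\mathbb E|\eta_{jk}|^p\le\min(\rho^{1-p/q},\rho^{p/2-p/q})$. Since $|j^2-k^2|\ge j+k$ for $j\ne k$, the sum $\sum_{j\ne k}\mathbb E|\eta_{jk}|^p$ tends to $0$ as $L\to\infty$. By (5) and $\max|b_k|\le\|\sum b_ky_k\|$, the off-diagonal terms can be absorbed when $L$ is large. Thus $(u_k)$ is equivalent to $(y_k)$.

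### Step 2. Tensor powers remove the distortion

Let $\mathcal C$ be the set of all functions $t\mapsto\Phi(\sum_{f\in I}t_fQ_f)$ on $\mathbb R_+^I$, where the $Q_f$ are covariances of a common size. By homogeneity and additivity under direct sums, $\mathcal C$ is a convex cone. We claim that $F$ lies in its closure for pointwise convergence.

By Step 1 and a small perturbation, there are finite matrices $x_w$ with
$$\Big\|\sum_wa_wx_w\Big\|_p^p\sim F_n(|a|^2),$$
uniformly in $n$. Replacing $x_w$ by $\left(\begin{smallmatrix}0&x_w\\x_w^*&0\end{smallmatrix}\right)$, we may take them Hermitian. Put $\Psi_n(t)=\Phi(\sum_wt_wQ_{x_w})$. Lemma 8 and concavity give
$$F_n(t)\lesssim\Psi_n(t)\lesssim\mathbb EF_n\big((|g_w|^2t_w)_w\big)\le F_n(t),\tag{17}$$
again uniformly in $n$.

Suppose the claim fails. By the Hahn–Banach theorem, there are finitely supported positive measures $\alpha,\beta$ on $\mathbb R_+^I$ with
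$$\int\Psi\,d\alpha\le\int\Psi\,d\beta\quad(\Psi\in\mathcal C),\qquad\int F\,d\alpha>\int F\,d\beta.$$
The function $\Psi_n(t^1\otimes\dots\otimes t^n)$ belongs to $\mathcal C$ in each variable separately. Replacing $\alpha$ by $\beta$ one variable at a time, and using (17), we get
$$\Big(\int F\,d\alpha\Big)^n\le C\Big(\int F\,d\beta\Big)^n$$
with $C$ independent of $n$. This is a contradiction.

### Step 3. Recovering the factor

We use the following published results.

* A von Neumann algebra has Kirchberg's property QWEP if and only if its predual is finitely representable in $S_1$. This property passes to corners and to ranges of conditional expectations. A II$_1$ factor with separable predual is QWEP if and only if it embeds into $\mathcal R^\omega$ [K, O].
* For a von Neumann algebra $\mathcal B$, the ultrapower $(\mathcal B_*)_{\mathcal U}$ is the predual of a von Neumann algebra $\mathcal N$. Moreover, $L_2(\mathcal B)_{\mathcal U}=L_2(\mathcal N)$, compatibly with the positive cones [R].
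* A bounded, orthogonally additive, Banach-space-valued function on the projections of a von Neumann algebra with no type I$_2$ summand extends to a bounded linear map [BW].
* A Jordan $*$-homomorphism is the sum of a $*$-homomorphism and a $*$-antihomomorphism, separated by a central projection of the von Neumann algebra generated by its range [S].

Given $I$ and $0<\varepsilon<1/2$, Step 2 provides covariances $(Q_f)_{f\in I}$ whose function is within $\varepsilon$ of $F$ on $\{0,\frac12,1\}^I$. Put $h_f=h(Q_f)$.

Let $\mathbf 1_f$ denote the coordinate vectors of $\mathbb R^I$. If $f,g,f+g\in I$ and $fg=0$, then
$$F(\mathbf 1_f)+F(\mathbf 1_g)=F(\mathbf 1_f+\mathbf 1_g)=F(\mathbf 1_{f+g})=F\Big(\frac{\mathbf 1_f+\mathbf 1_g+\mathbf 1_{f+g}}2\Big),$$
since all four quantities equal $\tau(f+g)$. Apply Lemma 10(c) to $Q_f,Q_g$, and Lemma 10(b) to $Q_f+Q_g,\ Q_{f+g}$. Together with Lemma 10(a), this gives
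$$\langle h_f,h_g\rangle+\|h_{f+g}-h_f-h_g\|^2\le C\varepsilon,\qquad\|h_f\|\le C,\qquad\|h_1\|\ge c,$$
with constants depending only on $p$.

The $h_f$ are positive elements of $L_2(\mathcal B)$, where $\mathcal B=L_\infty(\mu)\bar\otimes B(\ell_2)$. Take an ultrafilter along which $I$ exhausts the nonzero projections of $M$ and $\varepsilon\to0$. The resulting algebra $\mathcal N$ is QWEP, since $\mathcal B_*=L_1(\mu;S_1)$ is finitely representable in $S_1$. We obtain positive elements $k_f\in L_2(\mathcal N)$, with $k_0=0$ and $k_1\ne0$, such that
$$k_{f+g}=k_f+k_g,\qquad\langle k_f,k_g\rangle=0\qquad(fg=0).$$

Let $\pi(f)$ be the support of $k_f$. Orthogonal positive elements of $L_2(\mathcal N)$ have orthogonal supports. Hence $\pi$ is orthogonally additive, and $\pi(f)k_1=k_f=k_1\pi(f)$.

It follows that $\pi$ takes values in the centralizer $\mathcal N_0$ of the faithful normal functional $\langle\,\cdot\,k_1,k_1\rangle$ on $\pi(1)\mathcal N\pi(1)$. This functional is a finite trace on $\mathcal N_0$. The centralizer is the range of a conditional expectation, so $\mathcal N_0$ is QWEP.

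By [BW], $\pi$ extends to a bounded unital linear map $M\to\mathcal N_0$. It sends orthogonal projections to orthogonal projections, so by the spectral theorem it is a Jordan $*$-homomorphism. By [S], either $M$ or $M^{\rm op}$ has a unital $*$-homomorphism into a nonzero corner of $\mathcal N_0$.

This homomorphism preserves normalized traces, because $M$ has a unique tracial state. It is therefore a normal embedding onto the range of a conditional expectation. Thus $M$ or $M^{\rm op}$ is QWEP and embeds into $\mathcal R^\omega$. Since $\mathcal R^\omega$ is isomorphic to its opposite, $M$ embeds into $\mathcal R^\omega$. ∎

## References

[BW] L. J. Bunce, J. D. M. Wright, *The Mackey–Gleason problem*, Bull. Amer. Math. Soc. 26 (1992), 288–293.

[CCPV] G. Calinescu, C. Chekuri, M. Pál, J. Vondrák, *Maximizing a submodular set function subject to a matroid constraint*, IPCO 2007.

[G] L. Gurvits, *Classical complexity and quantum entanglement*, J. Comput. System Sci. 69 (2004).

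[GH] C. Gao, J. Huang, *Non-equivalence of $L_p$-embeddings of symmetric operator ideals and their commutative cores*, arXiv:2611.40414.

[HJSZ] J. Huang, M. Junge, F. Sukochev, D. Zanin, *Embeddings of symmetric operator spaces into $L_p$-spaces, $1\le p<2$, on finite von Neumann algebras*, Israel J. Math., pp. 73–116.

[HRS] U. Haagerup, H. Rosenthal, F. Sukochev, *Banach embedding properties of non-commutative $L^p$-spaces*, Mem. Amer. Math. Soc. 163 (2003), no. 776.

[J] M. Junge, *Embeddings of non-commutative $L_p$-spaces into non-commutative $L_1$-spaces, $1<p<2$*, Geom. Funct. Anal. 10 (2000).

[JNVWY] Z. Ji, A. Natarajan, T. Vidick, J. Wright, H. Yuen, *MIP\*=RE*, arXiv:2001.04383.

[JSZ] M. Junge, F. Sukochev, D. Zanin, *Embeddings of operator ideals into $\mathcal L_p$-spaces on finite von Neumann algebras*, Adv. Math. 312 (2017); arXiv:1704.02423.

[K] E. Kirchberg, *On non-semisplit extensions, tensor products and exactness of group C\*-algebras*, Invent. Math. 112 (1993).

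[KS] S. Kwapień, C. Schütt, *Some combinatorial and probabilistic inequalities and their application to Banach space theory*, Studia Math. 82 (1985).

[LWZ] S. Luo, Y. Wang, D. Zhou, *Talagrand type and the metric Kwapień–Schütt inequality in noncommutative $L_1$ spaces*, arXiv:2610.03407.

[O] N. Ozawa, *About the QWEP conjecture*, Internat. J. Math. 15 (2004).

[PR] G. Pisier, É. Ricard, *The non-commutative Khintchine inequalities for $0<p<1$*, J. Inst. Math. Jussieu 16 (2017).

[R] Y. Raynaud, *On ultrapowers of non commutative $L_p$ spaces*, J. Operator Theory 48 (2002).

[S] E. Størmer, *On the Jordan structure of C\*-algebras*, Trans. Amer. Math. Soc. 120 (1965).

[SX] F. Sukochev, Q. Xu, *Embedding of non-commutative $L^p$-spaces: $p<1$*, Arch. Math. 80 (2003).

[V] D. Voiculescu, *Représentations factorielles de type II$_1$ de $U(\infty)$*, J. Math. Pures Appl. 55 (1976).
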